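\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\HH}{\mathcal H}

\title{Short Proofs of Induced Graph Product Structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hlin\v{e}n\'y and Jedelsk\'y proved that every subgraph of the strong product of a bounded-degree graph and a graph of bounded tree-width is an \emph{induced} subgraph of another such product. For planar graphs, they obtained a product of a path and a graph of tree-width at most~$39$. We give short self-contained proofs of both theorems, with no loss in any bound. The first theorem follows from one explicit factor, which has small tree-width and small clique-width at once. The second follows from an ear decomposition that keeps at most seven marked vertices on each face, and its bound improves to~$36$.
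\end{abstract}

\section{Introduction}

The Planar graph product structure theorem of Dujmovi\'c, Joret, Micek, Morin, Ueckerdt and Wood~\cite{DJMMUW} places every planar graph, as a subgraph, inside the strong product ($\boxtimes$) of a path and a graph of bounded tree-width. It grew out of a partition theorem of Pilipczuk and Siebertz~\cite{PS}, and its original tree-width bound of $8$ was lowered to $6$ by Ueckerdt, Wood and Yi~\cite{UWY}.

A subgraph may omit any edges of the product, so such a representation does not determine adjacency. Hlin\v{e}n\'y and Jedelsk\'y~\cite{HJ} removed this drawback in two theorems. The first \cite[Theorem~5.2]{HJ} turns every product structure with one factor of bounded degree and one of bounded tree-width into an induced one, at an exponential cost in the width. The second \cite[Theorem~6.1]{HJ} treats planar graphs directly and achieves tree-width~$39$. Their induced point of view has since been applied to first-order transductions~\cite{HJtrans}. Our aim is to simplify the proofs of both theorems.

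\subsection*{Overview of results}

We write $G\subseteq_i H$ if $G$ is isomorphic to an induced subgraph of~$H$.

\begin{theorem}[simplified Theorem~\ref{thm:general}]\label{thm:A}
Let $Q$ have maximum degree $\Delta\ge2$, let $M$ have tree-width~$k$, and put $t=\Delta^{2(\Delta+1)(k+1)}$. There is a graph $M'$ of clique-width at most $2t$ and tree-width less than $(k+1)(\Delta^2+1)t$ such that every subgraph $G$ of $Q\boxtimes M$ satisfies $G\subseteq_i Q\boxtimes M'$.
\end{theorem}

The proof in \cite{HJ} builds an $\HH$-clique-width expression for $G$, converts it into a factor of small clique-width, and then derives a second factor of small tree-width from the colours of the expression. We keep its underlying idea, which is to colour the square of $Q$ and let each vertex record its neighbours within one bag. However, we first absorb the colouring into the tree decomposition. After that, edges inside one copy of $Q$ need no separate treatment, and a single factor, defined in two lines, serves both purposes. This factor is an instance of the classical construction of induced-universal graphs from out-neighbourhoods~\cite{Chung,KNR}. Its clique-width is bounded by the usual argument for graphs of bounded tree-width~\cite{CR,CO}.

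\begin{theorem}[Theorem~\ref{thm:planar}]\label{thm:B}
Every planar graph $G$ satisfies $G\subseteq_i P\boxtimes M$ for some path $P$ and some graph $M$ of tree-width at most~$36$.
\end{theorem}

The proof in \cite{HJ} repeatedly cuts a face along up to three vertical paths of a BFS tree. They are selected by a case analysis of triangulated polygons and a lexicographic minimisation, and a further non-adjacency condition is needed to keep only eight paths in a bag. Each path is given five vertices of the factor.

We instead colour the vertices black and white so that the black ones induce pairwise non-adjacent vertical paths. Any such colouring gives an induced embedding. We construct the colouring one ear at a time, and count only the \emph{white} vertices on a face. The pigeonhole principle keeps this count at most seven, so neither three-way cuts nor the analysis of polygons is needed.

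Several ingredients are borrowed. From \cite{HJ} we take the ideas of stopping a vertical path at a vertex adjacent to the boundary, of representing its exceptional vertices individually, and of grouping the others by level modulo~$3$. The use of Sperner's lemma with a BFS tree comes from \cite{PS,DJMMUW}. Cuts along two vertical paths (bipods) are known in the non-induced setting; see \cite{BGMO,Forster}.

\subsection*{Paper organisation}

Section~\ref{sec:prelim} contains the definitions and two elementary lemmas. Sections~\ref{sec:general} and~\ref{sec:planar}, which are independent of each other, prove the two theorems. No result of \cite{HJ} and no earlier product structure theorem is used. Section~\ref{sec:concl} lists two questions.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple unless loops are mentioned. The \emph{square} $Q^2$ of a graph $Q$ joins the vertices at distance one or two in~$Q$. The graph $Q^\circ$ is $Q$ with a loop at each vertex.

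\paragraph{Width measures.}
A \emph{tree decomposition} of a graph assigns a set of vertices, called a \emph{bag}, to each node of a tree. The ends of each edge must share a bag, and the nodes whose bags contain any given vertex must form a nonempty subtree. Its width is the largest bag size minus one, and \emph{tree-width} is the least possible width.

An \emph{$\ell$-expression} builds a graph with $\ell$ labels by four operations: creating a labelled vertex, taking a disjoint union, joining all vertices of one label to all vertices of another, and changing one label into another. The least $\ell$ that suffices for a graph is its \emph{clique-width}.

Let $H$ be a graph with loops allowed. In an \emph{$(H,\ell)$-expression}~\cite{HJ}, each vertex also receives a permanent \emph{parameter} in $V(H)$, and a join adds only the edges whose ends have parameters adjacent in~$H$. The \emph{$\HH$-clique-width} of a graph is the least $\ell$ such that it has an $(H,\ell)$-expression for some $H\in\HH$.

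\paragraph{Induced subgraphs of products.}
The \emph{strong product} $Q\boxtimes M$ has vertices $[q,m]$ with $q\in V(Q)$ and $m\in V(M)$. Two distinct vertices are adjacent if they are equal or adjacent in each coordinate. Given a map $q\colon V(G)\to V(Q)$, we call $x,y\in V(G)$ \emph{close} if $q(x)$ and $q(y)$ are equal or adjacent.

\begin{lemma}\label{lem:embed}
Let $q\colon V(G)\to V(Q)$ and $\mu\colon V(G)\to V(M)$ be maps. Suppose that adjacent vertices of $G$ are close, and that all distinct close vertices $x,y$ satisfy
\begin{equation}\label{eq:embed}
\mu(x)\ne\mu(y)\qquad\text{and}\qquad xy\in E(G)\iff\mu(x)\mu(y)\in E(M).
\end{equation}
Then $G\subseteq_i Q\boxtimes M$.
\end{lemma}

\begin{proof}
Map $x$ to $[q(x),\mu(x)]$. Two vertices that are not close have distinct non-adjacent images. Two distinct close vertices have distinct images, which are adjacent exactly when $\mu(x)\mu(y)\in E(M)$.
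\end{proof}

\paragraph{Plane graphs.}
A \emph{near-triangulation} is a plane graph bounded by a cycle, all of whose inner faces are triangles.

\begin{lemma}[Sperner's lemma]\label{lem:sperner}
Give each vertex of a near-triangulation a type $1$, $2$ or $3$, so that each type occupies a nonempty subpath of the outer cycle. Then some inner face has all three types.
\end{lemma}

\begin{proof}
Consider the edges with ends of types $1$ and~$2$. Exactly one of them is on the outer cycle, and each of the others lies on two inner faces. Hence some inner face has an odd number of them, and this face has all three types.
\end{proof}

\section{From Subgraphs to Induced Subgraphs}\label{sec:general}

The following statement includes the refinement from \cite{HJ} in terms of a colouring of~$Q^2$. Taking $M_1=M_2=M'$ gives all parts of \cite[Theorem~5.2]{HJ}, where the clique-width bound is $(d+1)t$ in our notation.

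\begin{theorem}\label{thm:general}
Let $\Delta\ge2$ and $d\ge3$. Let $Q$ be a graph of maximum degree at most $\Delta$ whose square is $d$-colourable, let $M$ have tree-width at most~$k$, and put
\[
t=\bigl(\min\{(d-1)^{\Delta+1},\,2^d\}\bigr)^{k+1}.
\]
There is a graph $M'$ such that every subgraph $G$ of $Q\boxtimes M$ satisfies $G\subseteq_i Q\boxtimes M'$, and the following hold.
\begin{enumerate}[a)]
\item The clique-width of $M'$ is at most $2t$. So is the $\HH$-clique-width of every such $G$, provided that $Q^\circ\in\HH$.
\item The tree-width of $M'$ is less than $(k+1)dt$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $D=\{1,\dots,d\}$, and fix a proper colouring $s\colon V(Q)\to D$ of~$Q^2$. An \emph{address} is an element of $V(M)\times D$. A set of addresses is \emph{narrow} if it uses at most $\Delta+1$ elements of~$D$.

Take a rooted tree decomposition of $M$ of width at most $k$, and replace each bag $X$ by $X\times D$. Write $B_z$ for the resulting bag at a node~$z$. It has at most $(k+1)d$ elements and at most $t$ narrow subsets.\footnote{Put $b_j=\sum_{i\le j}\binom di$. There are at most $(b_{\Delta+1})^{k+1}$ narrow subsets, and $b_j\le2^d$. Also $b_j\le(d-1)^j$ for $j\ge3$, by induction: $6\bigl((d-1)^3-b_3\bigr)=(d-3)(5d^2-3d+4)\ge0$, and $\binom d{j+1}\le(d-2)\binom dj$ gives $b_{j+1}\le(d-1)b_j$.}

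Let $\tau(a)$ be the node nearest to the root whose bag contains the address~$a$. We may assume that $\tau$ is injective. Indeed, as long as $\tau(a)=\tau(a')=z$ for some $a\ne a'$, insert a node with bag $B_z\setminus\{a\}$ immediately above~$z$.

We define $M'$ as follows.
\begin{quote}
The vertices are the pairs $(a,S)$, where $a$ is an address and $S\subseteq B_{\tau(a)}\setminus\{a\}$ is narrow. Two vertices $(a,S)$ and $(a',S')$ are adjacent if $a'\in S$ or $a\in S'$.
\end{quote}
Replacing each address $a$ in each bag by the at most $t$ vertices $(a,S)$ gives a tree decomposition of~$M'$. This proves~b).

\begin{claim}\label{clm:embed}
Every subgraph $G$ of $Q\boxtimes M$ satisfies $G\subseteq_i Q\boxtimes M'$.
\end{claim}

\begin{proof}[Subproof]
For a vertex $x=[q,m]$ of $G$, put $q(x)=q$ and $a(x)=(m,s(q))$. Adjacent vertices are close. A closed neighbourhood in $Q$ has at most $\Delta+1$ vertices, and $s$ is injective on it. Therefore:
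\begin{quote}
$(*)$\quad The vertices close to $x$, including $x$ itself, have pairwise distinct addresses, and these form a narrow set.
\end{quote}
Let $S_x$ consist of those addresses of neighbours of $x$ that lie in $B_{\tau(a(x))}$. By~$(*)$, the pair $\mu(x)=(a(x),S_x)$ is a vertex of~$M'$.

We check \eqref{eq:embed} for distinct close $x,y$. By $(*)$ we have $\mu(x)\ne\mu(y)$. If $xy\in E(G)$, then $a(x)$ and $a(y)$ share a bag, so both lie in the bag of the lower of $\tau(a(x))$ and $\tau(a(y))$. Hence $a(y)\in S_x$ or $a(x)\in S_y$. Conversely, if, say, $a(y)\in S_x$, then some neighbour of $x$ has address $a(y)$, and by $(*)$ this neighbour is~$y$. Now apply Lemma~\ref{lem:embed}.
\end{proof}

\begin{claim}\label{clm:cw}
The graph $M'$ has a $2t$-expression.
\end{claim}

\begin{proof}[Subproof]
For a node $z$, let $M'_z$ be induced by the vertices $(a,S)$ with $\tau(a)$ in the subtree rooted at~$z$. Let $B_z^\uparrow$ be the bag of the parent of $z$, or the empty set if $z$ is the root. Working up from the leaves, we build $M'_z$ so that each $(a,S)$ ends with the label $S\cap B_z^\uparrow$. At $z$ we use two labels $L$ and $L^*$ for each narrow $L\subseteq B_z$. Since the labels of an expression can be permuted, $2t$ labels suffice overall.

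First take the disjoint union of the graphs built at the children of~$z$. No edge runs between them, because $a'\in B_{\tau(a)}$ implies that $\tau(a')$ is $\tau(a)$ or one of its ancestors. Each vertex $(a,S)$ now has the label $S\cap B_z$.

Next, if $z=\tau(a_0)$ for an address $a_0$, create each vertex $(a_0,S)$ with the label $S^*$, and join every unstarred label containing $a_0$ to every starred label. This adds exactly the missing edges. Indeed, the new vertices are pairwise non-adjacent, and an old vertex $(a,S)$ has $a\notin B_z$, so it is adjacent to a new vertex precisely when $a_0\in S$.

Finally, change each $L$ and $L^*$ into $L\cap B_z^\uparrow$. This gives the required labels, as $B_{\tau(a)}\cap B_z^\uparrow\subseteq B_z$ for every vertex $(a,S)$ of~$M'_z$.
\end{proof}

It remains to bound the $\HH$-clique-width of $G$. In the expression for $M'$, replace the creation of each vertex $v$ by the creation of all $x\in\mu^{-1}(v)$, with the same label and with parameter $q(x)$. The resulting $(Q^\circ,2t)$-expression joins $x$ and $y$ exactly when they are close and $\mu(x)\mu(y)\in E(M')$. By \eqref{eq:embed}, it builds~$G$.
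\end{proof}

Since $Q^2$ has maximum degree at most $\Delta^2$, we can always take $d=\Delta^2+1$, which gives Theorem~\ref{thm:A}. For a path we can take $\Delta=2$ and $d=3$.

\begin{corollary}
Let $P$ be a path and let $M$ have tree-width at most $k$. Every subgraph of $P\boxtimes M$ is isomorphic to an induced subgraph of $P\boxtimes M'$, where $M'$ has clique-width at most $2\cdot8^{k+1}$ and tree-width less than $3(k+1)\cdot8^{k+1}$.\qed
\end{corollary}

\section{Induced Product Structure of Planar Graphs}\label{sec:planar}

\begin{theorem}\label{thm:planar}
Every planar graph $G$ satisfies $G\subseteq_i P\boxtimes M$ for some path $P$ and some graph $M$ of tree-width at most~$36$.
\end{theorem}

\begin{proof}
We may assume that $G$ is a plane triangulation. Indeed, extend the given graph to a triangulation, subdivide every added edge, and place in every face a new vertex adjacent to its whole boundary. The result is a triangulation in which the given graph is induced.

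Fix a BFS tree of $G$ rooted on the outer face. The \emph{level} of a vertex is its distance from the root, so the levels of adjacent vertices differ by at most one. A path is \emph{vertical} if each vertex after the first is the parent of the preceding one. A vertical path has one vertex on each of several consecutive levels, and hence it is induced in~$G$.

Let $F$ be a subgraph of $G$ whose vertices are coloured black and white. A \emph{strand} is a component of the subgraph \emph{of $G$} induced by the black vertices. We partition $V(F)$ into \emph{cells}: each white vertex is a cell by itself, and each strand is divided into at most three cells according to level modulo~$3$. The graph $M(F)$ has the cells as vertices, and two distinct cells are adjacent if an edge of $F$ joins them.

\begin{definition}\label{def:good}
A coloured subgraph $F$ is \emph{good} if it is $2$-connected, contains the outer triangle of $G$, and satisfies the following.
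\begin{enumerate}[(i)]
\item Every strand is a vertical path.
\item Every inner face of $F$ has at most seven white vertices on its boundary.
\item $M(F)$ has a tree decomposition with bags of size at most $37$ such that, for each inner face of $F$, some bag contains all cells meeting its boundary.
\end{enumerate}
\end{definition}

\begin{claim}\label{clm:good}
If $G$ itself is good under some colouring, then $G\subseteq_i P\boxtimes M(G)$ for a path~$P$.
\end{claim}

\begin{proof}[Subproof]
Let $P$ be the path whose vertices are the levels in their natural order. Let $q(x)$ be the level of $x$, and $\mu(x)$ its cell. We check \eqref{eq:embed} for distinct close $x,y$; then Lemma~\ref{lem:embed} applies.

If $x,y$ lie in one strand, then they are consecutive on it, so they are adjacent and their cells are distinct and adjacent. If they lie in different strands, then no edge joins these strands, so neither the vertices nor their cells are adjacent. Otherwise one of them, say $x$, is white. The levels within $\mu(y)$ differ by at least three, so $y$ is the only vertex of $\mu(y)$ close to~$x$. Thus $xy$ is the only possible edge between the distinct cells $\{x\}$ and $\mu(y)$.
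\end{proof}

The outer triangle, coloured white, is good. We show that every good $F\ne G$ can be enlarged. Since $F\ne G$, some inner face of $F$ is not a face of~$G$. Let $C$ be the cycle bounding it. An \emph{ear} is a path of $G$ that has two distinct ends on $C$ and is otherwise drawn strictly inside~$C$. An ear splits the face into two faces.

\begin{claim}\label{clm:ear}
There is an ear $R$ whose internal vertices can be coloured so that
\begin{enumerate}[a)]
\item $R$ has at most three white vertices, its ends included;
\item the old strands are unchanged, and there are at most two new strands, each a vertical path;
\item each of the two new faces has at most seven white vertices on its boundary.
\end{enumerate}
\end{claim}

\begin{proof}[Subproof]
If $C$ has at most six white vertices, take a face $xyz$ of $G$ inside $C$ with $xy\in E(C)$. If $z\notin V(C)$, use the ear $xzy$ and colour $z$ white. Otherwise $xz$ or $yz$ is a chord of $C$, and we use it as the ear. From now on, let $C$ have exactly seven white vertices.

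Let $G_C$ be the near-triangulation consisting of $C$ and everything inside it. Give each vertex of $G_C-V(C)$ a \emph{successor}: a black neighbour on $C$ if it has one, and its parent otherwise. The parent exists and lies in $G_C$, since the root is on the outer face. Following successors from any $v\in V(G_C)$, we obtain a path $R_v$ that ends at its first vertex on $C$, called the \emph{foot} of~$v$. (If $v\in V(C)$, then $R_v$ is just~$v$.) All vertices of $R_v$ have the same foot, and $R_v$ without its foot is vertical or empty.

Call an edge of $G_C$ \emph{balanced} if its ends have distinct feet, and each of the two paths of $C$ between these feet contains at least three white vertices, ends included.

We show that a balanced edge exists. Orient $C$ and cut it at its first, third and fifth white vertices into paths $A_1,A_2,A_3$. Consecutive paths share an end, and each contains at least three white vertices. Give a vertex type $i$ if its foot lies on $A_i$ and is not the last vertex of~$A_i$. By Lemma~\ref{lem:sperner}, some inner face $v_1v_2v_3$ has $v_i$ of type $i$ for each~$i$. The three feet cut $C$ into three paths, and one of these contains at least three of the seven white vertices. Let it run between the feet of $v_i$ and~$v_j$. The other path of $C$ between these two feet contains all of $A_h$, where $\{h,i,j\}=\{1,2,3\}$. Hence $v_iv_j$ is balanced.

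Choose a balanced edge $uv$ minimising $|V(R_u)|+|V(R_v)|$. The paths $R_u$ and $R_v$ are disjoint since their feet differ, and $uv\notin E(C)$ since no edge of $C$ is balanced. So $R=(R_u\cup R_v)+uv$ is an ear. Every edge of $G_C$ between $R_u$ and $R_v$ is balanced, so by minimality $uv$ is the only one. Colour an internal vertex of $R$ white if it is $v$ or has a black neighbour on $C$, and black otherwise. See Figure~\ref{fig:ear}.

a) An internal vertex of $R$ with a black neighbour on $C$ immediately precedes the foot on $R_u$ or $R_v$, and this foot is then black. So, apart from $v$, each of $R_u$ and $R_v$ has at most one white vertex.

b) The neighbours in $V(F)$ of a new black vertex lie on $C$, and so they are all white. Thus the old strands are unchanged. The new black vertices form a vertical subpath of $R_u$ and a vertical subpath of $R_v-v$, either possibly empty. No edge joins these two subpaths, by the choice of~$uv$.

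c) The boundary of a new face consists of $R$ and the internal vertices of one of the two paths of $C$ between the feet. The other path contains at least three white vertices, so at most four are among these internal vertices. By~a), the total is at most seven.
\end{proof}

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=1.1,
 wv/.style={circle,draw,fill=white,inner sep=2pt},
 bv/.style={circle,fill=black,inner sep=1.6pt}]
\draw (0,0) circle (2);
\foreach \i in {0,...,6}{
 \draw[line width=2pt] ({100+\i*360/7}:2)
   arc ({100+\i*360/7}:{131.4+\i*360/7}:2);
 \node[wv] at ({90+\i*360/7}:2) {};
}
\draw (167:2)--(-1.45,0.3)--(-1.1,0)--(-0.3,-0.9)--(0.3,-0.9)
 --(0.55,-0.6)--(1.1,0)--(1.45,0.3)--(13:2);
\draw[line width=2pt] (-1.1,0)--(-0.3,-0.9) (0.55,-0.6)--(1.1,0);
\node[bv] at (167:2) {}; \node[bv] at (13:2) {};
\node[wv] at (-1.45,0.3) {}; \node[wv] at (1.45,0.3) {};
\node[bv,label=below:$u$] at (-0.3,-0.9) {};
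\node[wv,label=below:$v$] at (0.3,-0.9) {};
\node at (-0.55,-0.05) {$R_u$}; \node at (0.55,-0.05) {$R_v$};
\node at (60:2.35) {$C$};
\end{tikzpicture}
\caption{An ear through a balanced edge $uv$. Thick lines are black paths. The ten white vertices and nine black paths account for at most $10+9\cdot3=37$ cells.}
\label{fig:ear}
\end{figure}

The graph $F\cup R$ is $2$-connected and satisfies (i) and (ii) by Claim~\ref{clm:ear}. For (iii), note that the old cells are unchanged. Create a bag consisting of all cells that meet $C\cup R$, and attach it to a bag containing all cells that meet~$C$. This gives a tree decomposition of $M(F\cup R)$, and the new bag serves both new faces.

To bound its size, observe that $C$ has a white vertex by~(i). Deleting the at most seven white vertices from $C$ thus leaves at most seven paths, each contained in a strand. So $C$ meets at most $7+7\cdot3=28$ cells. The ear adds at most $3+2\cdot3=9$ cells, for a total of at most~$37$.

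Hence $F\cup R$ is good. Repeating this step, we eventually reach $F=G$. Then $M(G)$ has tree-width at most $36$ by (iii), and Claim~\ref{clm:good} completes the proof.
\end{proof}

\section{Concluding Remarks}\label{sec:concl}

The constant in Theorem~\ref{thm:planar} is what the invariant of seven white vertices gives directly, and we have no reason to think it optimal.

\begin{problem}
What is the least $w$ such that every planar graph is isomorphic to an induced subgraph of the strong product of a path and a graph of tree-width at most~$w$?
\end{problem}

The bounds of Theorem~\ref{thm:general}, like those of \cite{HJ}, are exponential in $k$ because a vertex may record an arbitrary narrow subset of a bag.

\begin{problem}
Is an exponential dependence on $k$ necessary in Theorem~\ref{thm:general}\,b) when $Q$ is a path?
\end{problem}

\end{document}
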